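\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\title{Shrinking Boundaries and a Two-Point Adversary:\\ the Anscombe Problem with Minimax Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper solves the minimax version of Anscombe's problem of sequential clinical trials. A planner assigns two treatments in pairs, decides when to end the trial, and gives one treatment to the rest of a finite population. The treatment effect is an unrestricted real number. We prove that the continuous-time problem has a unique minimax-regret rule and a unique least favorable prior. The prior has two symmetric support points, and the rule stops when the cumulative difference in outcomes reaches a shrinking boundary. The solution also gives the sharp constant for explore-then-commit experiments: with $N$ subjects and outcomes in $[0,1]$, the minimax regret is asymptotic to $C\sqrt N$, where $C$ is the maximum of a Bayesian stopping value over one parameter and $0.365<C<0.376$.\\

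\noindent\textbf{Keywords}: Anscombe problem, minimax regret, least favorable prior, optimal stopping, explore-then-commit\\
\textbf{JEL Classification Numbers:} C44, C61, D81, D83
\end{abstract}

\section{Introduction}

Many experiments are run on the population they are meant to benefit. A hospital comparing two therapies treats a limited number of patients, and a firm comparing two designs of a product faces a limited number of customers. In such settings, a longer trial improves the final choice but leaves fewer people to gain from it, and half of those enrolled receive the inferior option. \citet{anscombe} and \citet{colton} formulated the standard model of this trade-off. It has since reappeared in machine learning under the name \emph{explore-then-commit}.

The Bayesian version of the model is well understood; see \citet{cp} and \citet{jc}. Its prescriptions depend, however, on a prior over the treatment effect. A planner without such a prior may instead minimize her worst-case regret. Colton already considered this criterion for particular families of designs, and \citet{bs} computed minimax procedures numerically for binary outcomes. To our knowledge, the minimax rule of the continuous-time model, and with it the minimax regret in large populations, has remained undetermined.

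There is a natural candidate. Suppose that nature must reveal the size of the effect and can conceal only its sign. She then picks the size that makes the planner's problem hardest, and the planner responds with the Bayes rule for the corresponding two-point prior. The difficulty is to show that nature cannot do better against this rule with an effect of a different size. The rule has a curved boundary that is not known in closed form, and neither is its regret. Nor can large effects be dismissed. They end the trial quickly, but each subject enrolled is very costly, so the regret tends to a positive limit as the effect grows.

We show that the candidate is the solution. It is the only minimax rule, and the two-point prior is the only least favorable prior (Theorem~\ref{thm:main}). A discrete version of the rule attains the minimax regret in large populations up to a factor $1+o(1)$, for normal outcomes and for arbitrary bounded outcomes (Theorem~\ref{thm:finite}).

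The proof never computes the boundary. We first combine nature's first-order condition with two integral identities for the Bayesian value function. This shows that the candidate's regret at the two support points exceeds its limit for large effects, and it confines the boundary between a horizontal line and a parabola. We then prove a convexity property that holds for \emph{every} rule so confined: the gap between the conjectured value and the regret, suitably weighted, is convex in the effect on a range that contains all relevant deviations. A first-order condition is therefore sufficient for nature's optimality. The numerical inputs are values of elementary functions at a few points.\\

\noindent\emph{Related Literature.} The closest work concerns the same model. \citet{colton} applies minimax, maximin, and Bayesian criteria to fixed sample sizes and to sequential trials with parallel boundaries. \citet{bs} compute minimax procedures for given population sizes and propose truncated probability ratio tests as approximations. \citet{simons} studies the Bayes rules for symmetric two-point priors with binary outcomes. In continuous time, \citet{jc} characterize the Bayesian boundary for symmetric priors by an integral equation, and they solve a maximin problem in which the size of the effect is \emph{known}. The two-point candidate is thus not new. Our contribution is to prove that it is minimax when the size is unknown.

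A second strand studies the same designs asymptotically; see \citet{llrs}. For normal outcomes with unit variance and effect $\Delta$, \citet{gkl} give an explore-then-commit rule with regret at most $32\sqrt N+2|\Delta|$, which has the optimal order. Theorem~\ref{thm:finite} identifies the best leading constant, which is less than $0.751$. \citet{ks} study the choice of a sample size fixed in advance.

Finally, there is work on stopping without a single prior in the Wald problem, where there is no horizon and sampling has a known flow cost. \citet{adusumilli} shows that the least favorable prior for regret has two points in that setting. The boundary there is constant, and the regret has a closed form. \citet{acm} study a two-state problem with an interval of priors. They obtain a saddle point by observing that the payoff of a fixed Bayes rule is tangent to the Bayesian value function, and hence is flat at an interior worst-case prior. We use the same tangency. In their setting the payoff is linear in the prior, so tangency settles nature's problem. In ours it gives only a stationary point.

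\section{Model}\label{sec:model}

A planner treats a population of mass one. Until a time $\tau\le1$ of her choosing, she assigns treatments $A$ and $B$ to equal shares of the arriving subjects and observes the cumulative difference in outcomes,
\[
X_t=\theta t+W_t .
\]
Here $W$ is a standard Brownian motion and $\theta\in\mathbb R$ is the unknown advantage of $A$. At time $\tau$ she selects $d=1$ (treatment $A$) or $d=-1$ (treatment $B$) for the remaining mass $1-\tau$. A \emph{rule} is a pair $(\tau,d)$, where $\tau$ is a stopping time and $d$ depends on the observations up to $\tau$. Both may also depend on an independent randomization.

The \emph{regret} of a rule is $2|\theta|$ times the expected mass of subjects who receive the inferior treatment:
\begin{equation}\label{eq:regret}
R(\theta;\tau,d)=|\theta|\,\E_\theta\big[\tau+2(1-\tau)\ind\{\theta d<0\}\big]
=|\theta|-\theta\,\E_\theta[(1-\tau)d].
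\end{equation}
A rule is \emph{minimax} if it minimizes $\sup_\theta R(\theta;\tau,d)$. The \emph{Bayes regret} of a prior is the infimum over rules of the average regret under that prior. A prior is \emph{least favorable} if it maximizes the Bayes regret.\\

\noindent\emph{Bayesian benchmark.} Let $\pi_a$ be the prior with mass $1/2$ at each of $a>0$ and $-a$, and let $\rho(a)$ be its Bayes regret. The posterior mean of $\sgn\theta$ is $\tanh(aX_t)$. The planner therefore selects $d=\sgn X_\tau$ and chooses $\tau$ to maximize $\E[(1-\tau)\tanh(a|X_\tau|)]$. Brownian scaling turns this into a problem with $a=1$ and horizon $T=a^2$. Define
\begin{equation}\label{eq:V}
V(T,x):=\sup_{\tau\le T}\E^x\big[(T-\tau)\tanh|X_\tau|\big],
\end{equation}
where under $\E^x$ the process starts at $x$ and solves $dX_t=\tanh X_t\,dt+dW_t$. Set
\[
B(T):=\inf\{x\ge0:V(T,x)=T\tanh x\},\qquad L(T):=T-V(T,0).
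\]
Then $\rho(a)=L(a^2)/a$.

\begin{proposition}\label{prop:bayes}
The function $B$ is finite, continuous, and nondecreasing, with $B(0)=0$ and $B(T)>0$ for $T>0$. The ratio $B(T)/\sqrt T$ is nonincreasing. The almost surely unique Bayes rule for $\pi_a$ stops at the first $t$ with $|X_t|\ge B(a^2(1-t))/a$ and selects $d=\sgn X_\tau$. The function $\rho$ is differentiable and tends to zero as $a\to0$ and as $a\to\infty$.
\end{proposition}

The threshold form of the Bayes rule is known; see \citet{jc}. We include a proof because we need the monotonicity properties and some by-products. All proofs are in the Appendix.\\

\noindent\emph{The candidate.} Let $a^*$ be a maximizer of $\rho$, and define
\begin{equation}\label{eq:candidate}
\begin{gathered}
R^*:=\rho(a^*),\qquad b(t):=\frac{B\big((a^*)^2(1-t)\big)}{a^*},\qquad b_0:=b(0),\\
\tau^*:=\inf\{t:|X_t|\ge b(t)\},\qquad d^*:=\sgn X_{\tau^*}.
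\end{gathered}
\end{equation}
By Proposition~\ref{prop:bayes}, $b$ is continuous and nonincreasing, $b(1)=0$, and
\begin{equation}\label{eq:envelope}
b_0\sqrt{1-t}\le b(t)\le b_0 .
\end{equation}
Write $R(\theta):=R(\theta;\tau^*,d^*)$. This function is even, and it is smooth for $\theta>0$. Hence $R(a)$ is also the average regret of the candidate under $\pi_a$. It follows that $R\ge\rho$, with equality at $a^*$. The two functions are tangent there, so
\begin{equation}\label{eq:tangency}
R(a^*)=R^*,\qquad R'(a^*)=0 .
\end{equation}

\section{Minimax Stopping Rule}\label{sec:main}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
The maximizer $a^*$ is unique, and the following hold.
\begin{description}
\item[(i)] $R(\theta)<R^*$ for every $\theta\notin\{-a^*,a^*\}$.
\item[(ii)] The rule $(\tau^*,d^*)$ is the almost surely unique minimax rule. The minimax regret is
\[
R^*=\max_{T>0}\frac{L(T)}{\sqrt T},\qquad\text{and}\qquad 0.73<R^*<0.751 .
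\]
\item[(iii)] The prior $\pi_{a^*}$ is the unique least favorable prior.
\end{description}
\end{theorem}

The planner thus behaves as if she knew the size of the effect and were unsure only of its sign. She does not randomize. Her standard of evidence falls over time because fewer subjects remain to benefit from a correct choice. The theorem reduces a game over all priors on the real line to the stopping problem \eqref{eq:V} and a maximization in one variable. It does not give $b$ or $R^*$ in closed form.

Parts (ii) and (iii) follow from part (i) by the usual saddle-point argument. We explain the two steps behind part (i) in turn.

\subsection{Nature's Deviations}

\noindent\emph{Large effects.} By Wald's identity, the regret incurred during the trial is $\theta\E_\theta[\tau^*]=\E_\theta[X_{\tau^*}]$. As $\theta\to\infty$, the trial ends almost at once at the upper boundary, so this quantity tends to $b_0$. Part (i) therefore requires $R^*\ge b_0$. The next result gives this inequality with a margin, together with the other bounds we need.

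\begin{proposition}\label{prop:bounds}
Every maximizer $a^*$ of $\rho$ satisfies
\[
0.73<R^*<0.751,\qquad 0.92<a^*b_0<1.54,\qquad 2\le b_0^{-2}\le2.7,\qquad R^*\ge\tfrac{18}{17}\,b_0 .
\]
\end{proposition}

To see where the margin comes from, fix $T$ and regard the backward equation for $V$ as an ordinary differential equation in $x$, with source term $V_T$. Integrating it expresses both $T$ and $L(T)$ as integrals of $V_T$ over the continuation interval $[0,B(T)]$. Nature's first-order condition supplies one more relation among these quantities. Together they yield, at $T=(a^*)^2$ and with $B=B(T)$,
\[
L(T)-B\ \ge\ \frac{\sinh^2B-B^2}{2B+\sinh 2B}>0 .
\]
Since $L(T)/B=R^*/b_0$, very large effects are not profitable for nature.\\

\noindent\emph{All other effects.} Rescale space by $b_0$ and time by $b_0^2$. The boundary then starts at $1$, the horizon is $S=b_0^{-2}$, and the drift is $u=\theta b_0$. The following result uses nothing about the boundary beyond \eqref{eq:envelope}.

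\begin{proposition}\label{prop:convex}
Let $2\le S\le2.7$ and $\eps\ge1/17$. Let $\tau\le S$ be a stopping time of $|X|$ such that $|X_t|\le1$ for $t\le\tau$, and suppose that $Y:=|X_\tau|$ satisfies $S-\tau\le SY^2$. For $u>0$, define
\[
r(u):=uS-u\,\E_u\big[(S-\tau)\sgn X_\tau\big],\qquad
f(u):=\frac{1+e^{2u}}{2u}\,\big(1+\eps-r(u)\big).
\]
Then $f''>0$ on $(0,3]$ and $f>0$ on $[3,\infty)$.
\end{proposition}

The weight in $f$ is the reciprocal of $2u$ times the error probability of the test with constant boundaries $\pm1$. For that test, it turns the cost of a wrong selection over the whole horizon into a constant, which drops out of $f''$. The proof shows that a boundary that shrinks no faster than the parabola cannot undo the remaining convexity.

We apply the result with $1+\eps=R^*/b_0$. By \eqref{eq:tangency}, $f$ and $f'$ both vanish at $u=a^*b_0<3$. Hence $f$ is positive at every other point, which is part (i) of the theorem.

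\section{Finite Populations}\label{sec:finite}

Suppose now that there are $N$ subjects. Outcomes under each treatment are independent and identically distributed, and their means differ by $\Delta$. A \emph{design} assigns subjects in pairs, one to each treatment, until a stopping time, and then gives one treatment to all who remain. Its regret is $|\Delta|$ times the expected number of subjects who receive the inferior treatment. Extend $b$ by zero beyond $t=1$. The two designs below also stop when fewer than two subjects remain.\\

\noindent\emph{Bounded outcomes.} Let outcomes lie in $[0,1]$. Following \citet{schlag}, replace each outcome by a Bernoulli draw with that success probability; this preserves the means. Call a pair \emph{discordant} if its two draws differ. Let $K$ be the number of discordant pairs so far, and let $D$ be the number favoring $A$ minus the number favoring $B$. Stop as soon as
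\begin{equation}\label{eq:binary}
|D|\ge\tfrac12\sqrt N\;b(4K/N),
\end{equation}
and select $A$ if and only if $D>0$. Measuring time by $K$ makes it unnecessary to know the variances.\\

\noindent\emph{Normal outcomes.} Let outcomes be normal with known variance $\sigma^2$, and let $D_n$ be the sum of the differences in the first $n$ pairs. Stop as soon as
\begin{equation}\label{eq:normal}
|D_n|\ge\sigma\sqrt N\;b(2n/N),
\end{equation}
and select $A$ if and only if $D_n>0$.

\begin{theorem}\label{thm:finite}
As $N\to\infty$, the following hold.
\begin{description}
\item[(i)] The minimax regret over all pairs of outcome distributions on $[0,1]$ is $(R^*/2+o(1))\sqrt N$. The same is true over pairs of Bernoulli distributions. Design \eqref{eq:binary} attains this bound.
\item[(ii)] With normal outcomes, every design has regret at least $R^*\sigma\sqrt N$ for some means with $|\Delta|=2a^*\sigma/\sqrt N$. Design \eqref{eq:normal} has regret at most $(R^*+o(1))\sigma\sqrt N+|\Delta|$, uniformly in the means.
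\end{description}
\end{theorem}

The term $|\Delta|$ in part (ii) is the cost of the first pair. Part (i) gives the large-population limit of the minimax risk studied by \citet{bs}. It also shows that, to first order, bounded outcomes are no harder than binary ones.

\section{Concluding Remarks}

This paper shows that the worst prior in Anscombe's problem conceals only the sign of the treatment effect. The argument separates what is needed from Bayesian optimality, namely a tangency and a few bounds on the boundary, from a convexity property shared by a whole class of rules. This separation may be useful in other stopping games with a finite horizon, where closed forms are rarely available.

Two limits of the analysis should be noted. First, the planner commits to her rule at the outset. One who recomputed the worst case after each history would face a different problem, as in \citet{acm}. Second, subjects are assigned in pairs during the trial. Unrestricted assignment leads to the two-armed bandit, whose least favorable prior our argument does not identify.

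\appendix

\section{Mathematical Appendix}

\subsection{Proof of Proposition \ref{prop:bayes}}\label{app:bayes}

The function $V$ is continuous, since the gain in \eqref{eq:V} is Lipschitz on bounded time intervals and the drift of $X$ is Lipschitz. We use the following standard facts \citep[Sections 2.2 and 7.1]{ps}. The process $V(T-t,X_t)$ is a supermartingale that dominates the gain, also after an independent randomization is added to the filtration. The first time at which it equals the gain is optimal. On the open set where it exceeds the gain, $V$ is smooth and
\begin{equation}\label{eq:pde}
V_T=\tfrac12V_{xx}+\tanh x\,V_x .
\end{equation}

Let $\xi(x):=x\tanh x$. Under $\E^x$, the processes $\tanh X_t$ and $\xi(X_t)-t$ are martingales. Thus the exit time from $(-\beta,\beta)$ has mean $\xi(\beta)-\xi(x)$. Stopping at this time, or at $T$ if that is earlier, gives
\begin{equation}\label{eq:sprt}
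V(T,x)\ge\big(T-\xi(\beta)+\xi(x)\big)\tanh\beta\qquad\text{for }0\le x<\beta .
\end{equation}

\noindent\emph{Monotonicity.} For $a>0$ and $x\ge0$, let
\[
w_a(T,x):=\sup_{\tau\le T}\E\Big[(T-\tau)e^{-a^2\tau/2}\,\frac{\sinh(a|x+W_\tau|)}{a}\Big]-T\,\frac{\sinh ax}{a}\ \ge0 .
\]
A change of measure gives $V(T,x)=T\tanh x+w_1(T,x)/\cosh x$, and scaling gives $w_a(T,x)=a^{-3}w_1(a^2T,ax)$. Realize $|x+W|$ as $Z^x=x+\widetilde W+\ell^x$, where $\widetilde W$ is a Brownian motion and $\ell^x_t=(\max_{s\le t}(-\widetilde W_s)-x)_+$. By It\^o's formula,
\[
w_a(T,x)=\sup_{\tau\le T}\E\int_0^\tau e^{-a^2t/2}\Big((T-t)\,d\ell^x_t-\frac{\sinh(aZ^x_t)}{a}\,dt\Big).
\]
This expression is nondecreasing in $T$. It is nonincreasing in $x$, because $Z^x$ increases with $x$ and the measure $d\ell^x$ decreases. It is also nonincreasing in $a$. Indeed, $\sinh(az)/a$ increases with $a$, and extra discounting amounts to stopping at an independent exponential time, which cannot raise the value.

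It follows that the continuation region is $\{|x|<B(T)\}$, that $B$ is nondecreasing, and that $B(a^2)/a$ is nonincreasing in $a$. Since $V(T,0)>0$ for $T>0$, we have $B(T)>0$. Moreover, $V(T,x)-T\tanh x$ is nonincreasing in $x\ge0$.\\

\noindent\emph{Finiteness and continuity.} Fix $T>0$ and $0\le x<B(T)$. Let $\tau$ be the first entry time into the stopping region, and put $p(x):=\E^x[\tanh|X_\tau|]$. For every $T'>0$ we have $V(T',x)\ge\E^x[(T'-\tau)\tanh|X_\tau|]$, with equality at $T'=T$. Hence $V_T(T,x)=p(x)$. As $V$ is even in $x$, integrating \eqref{eq:pde} gives
\begin{equation}\label{eq:M}
M(x):=\int_0^x2\cosh^2z\;p(z)\,dz=\cosh^2x\;V_x(T,x)\le T .
\end{equation}
The inequality holds because $V-T\tanh x$ is nonincreasing. Since $\tanh|X_t|$ is a submartingale, $p(z)\ge\tanh z$, so \eqref{eq:M} implies $\sinh^2B(T)\le T$. Thus $B$ is finite and tends to zero at zero. It is continuous on $(0,\infty)$ because $B(T)$ is nondecreasing and $B(T)/\sqrt T$ is nonincreasing. In particular, $|X_\tau|=B(T-\tau)$, and $\tau<T$ almost surely.\\

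\noindent\emph{Uniqueness.} Let $\tau'$ be any optimal stopping time. The value must equal the gain at $\tau'$, so $\tau'\ge\tau$. Also, $V(T-t,X_t)$ must be a martingale up to $\tau'$. On the open set $\{|x|>B(T-t)\}$, this process has drift $-\tanh|X_t|<0$. Since the boundary is nonincreasing in $t$, the path visits this set at times arbitrarily soon after $\tau$. Hence $\tau'=\tau$. Finally, $X_\tau\ne0$ and $\tau<T$, so the optimal selection is unique.

The point $(T,0)$ lies in the continuation region, so $L$ and $\rho$ are differentiable. We have $L(T)\le T$, and \eqref{eq:sprt} gives
\begin{equation}\label{eq:Lupper}
L(T)\le T(1-\tanh\beta)+\beta\tanh^2\beta\qquad\text{for all }\beta>0 .
\end{equation}
Taking $\beta=\ln T$ shows that $L(T)=O(\ln T)$ as $T\to\infty$. Thus $\rho$ vanishes at both ends.\qed

\subsection{Proof of Proposition \ref{prop:bounds}}

We begin with two lemmas. For $B>0$, define
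\[
I:=\int_0^B2\cosh^2x\,dx=B+\sinh B\cosh B,\qquad
J:=\int_0^B(1+e^{-2x})\,dx=B+\frac{1-e^{-2B}}2 .
\]

\begin{lemma}\label{lem:identities}
Let $T>0$, $B=B(T)$, $L=L(T)$, and $p_0=1-L'(T)$. Then
\[
p_0\le\tanh B,\qquad p_0I\le T\le I\tanh B,\qquad L\ge p_0J,\qquad \frac LT\le\frac JI .
\]
\end{lemma}

\begin{proof}
In the notation of Section~\ref{app:bayes}, $p_0=p(0)$ and $p(x)=\E^x[\tanh B(T-\tau)]\le\tanh B$. Couple two copies of the diffusion $|X|$ so that they coalesce on meeting. The copy that starts higher stops no later, so $p$ is nondecreasing. By \eqref{eq:M}, $T\ge M(B)\ge p_0I$.

Next, integrate $V_x=M\sech^2x$ over $[0,B]$ by parts and use $V(T,B)=T\tanh B$. This gives
\[
L=\int_0^B(1-\tanh x)\,dM(x)+\big(T-M(B)\big)(1-\tanh B).
\]
Since $2\cosh^2x\,(1-\tanh x)=1+e^{-2x}$, we obtain $L\ge p_0J$.

The ratio $J/I$ is the mean of the decreasing function $1-\tanh x$ under the density $2\cosh^2x/I$ on $[0,B]$. The ratio $L/T$ is the mean of the same function after this density is reweighted by the nondecreasing function $p$ and a possible atom is added at $B$. Hence $L/T\le J/I$.

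Finally, \eqref{eq:sprt} at $x=B$ reads $T\tanh B\ge(T-\xi(\beta)+\xi(B))\tanh\beta$ for $\beta>B$. Letting $\beta\downarrow B$ gives $T\sech^2B\le\xi'(B)\tanh B$, which is $T\le I\tanh B$.
\end{proof}

\begin{lemma}\label{lem:value}
We have $0.73<R^*<0.751$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Take $\beta=\sqrt{T/3}$ in \eqref{eq:Lupper} and put $m=\tanh\beta$. Then
\[
\frac{L(T)}{\sqrt T}\le\frac{\psi(m)}{\sqrt3},\qquad \psi(m):=3(1-m)\artanh m+m^2 .
\]
Here $\psi''=2-3/(1-m^2)-3/(1+m)^2\le-1$. Also $\psi(0.8)=0.6\ln3+0.64<1.2992$ and $|\psi'(0.8)|<0.03$. Hence $\psi<1.3$, and $R^*<1.3/\sqrt3<0.751$.

\emph{Lower bound.} Let $v(x):=\xi(x)-x^2\sech^2x$ and $G_t:=\xi(X_t)-t$. By It\^o's formula, $G_t^2-v(X_t)$ is a martingale. Fix $m_0\in(0,1)$ and $\gamma>0$, and write $m=\tanh|X_\tau|$. Then
\[
(T-\tau)m\le\big(T-\xi(X_\tau)\big)m+m_0G_\tau+\gamma G_\tau^2+\frac{(m-m_0)^2}{4\gamma}.
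\]
Taking expectations gives $V(T,0)\le\sup_{0\le m<1}\Phi(m)$, where, with $x=\artanh m$,
\[
\Phi(m):=(T-\xi(x))m+\gamma v(x)+\frac{(m-m_0)^2}{4\gamma}.
\]
Put $i:=d\xi/dm=x+\sinh x\cosh x$. Differentiation gives
\begin{align*}
\Phi'(m)&=T-\xi-mi+\gamma(i-2x+2mx^2)+\frac{m-m_0}{2\gamma},\\
\Phi''(m)&=\frac1{2\gamma}+2\gamma i^2-2i-2\sinh x\cosh^3x,\\
\frac{d\Phi''}{dx}&=2\cosh^2x\,\big(4\gamma i-3-4\sinh^2x\big).
\end{align*}
Choose $\gamma=3/40$. Since $i\le\sinh2x\le1+2\sinh^2x$, the last line is negative. So $\Phi$ is first convex and then concave.

Choose $m_0=9/11$, so that $x=\frac12\ln10$ at $m_0$. At this point,
\[
\xi=0.94196\ldots,\qquad i=3.62629\ldots,\qquad v=0.50379\ldots,\qquad\Phi''(m_0)<0 .
\]
Choose $T$ so that $\Phi'(m_0)=0$, which gives $T=3.64698\ldots$. Then $\Phi(m_0)<2.2511$ and $\Phi(0)=270/121<2.2511$. The maximum of $\Phi$ is attained at one of these two points. Hence $L(T)>1.3958$. As $\sqrt T<1.9098$, we get $R^*>0.73$.
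\end{proof}

We now prove the remaining claims. Let $T=(a^*)^2$. Then $B=a^*b_0$, $T/B^2=b_0^{-2}$, and $L/B=R^*/b_0$. The first-order condition for $L(T)/\sqrt T$ is $L=2T(1-p_0)$. By Lemma~\ref{lem:identities},
\begin{equation}\label{eq:foc}
1-\frac{J}{2I}\le p_0\le\tanh B .
\end{equation}

\noindent\emph{Bounds on $B$.} The outer inequality in \eqref{eq:foc} rearranges to
\[
2\tanh B-1\ge\frac{1-e^{-2B}}{2B}.
\]
The left side is increasing and the right side is decreasing. At $B=0.92$, the left side is below $0.452$ and the right side is above $0.457$. Hence $B>0.92$.

Lemma~\ref{lem:identities} also gives $(R^*)^2=(L/T)^2\,T\le J^2\tanh B/I$. The logarithmic derivative of this bound is
\[
\frac2{\sinh2B}+\frac{2(1+e^{-2B})}{J}-\frac{2}{B\sech^2B+\tanh B}.
\]
For $B\ge1.54$, it is less than $0.19+1.04-1.58<0$. At $B=1.54$,
\[
\tanh B=0.9121\ldots,\qquad J=2.0170\ldots,\qquad I=6.9681\ldots,
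\]
and the bound is less than $0.5327<0.73^2$. Lemma~\ref{lem:value} therefore forces $B<1.54$.\\

\noindent\emph{Bounds on $T/B^2$.} We have $T/B^2\le\tanh B/B+\sinh^2B/B^2$. The first term equals $\int_0^1\sech^2(Bs)\,ds$ and has derivative at least $-2B/3$. The second has derivative at least $2B/3$. So the sum is at most its value at $1.54$, which is below $2.7$.

In the other direction, \eqref{eq:foc} gives
\[
T\ge p_0I\ge I-\frac J2=\frac{e^{2B}+2B-1}4 .
\]
The function $e^{2B}+2B-1-8B^2$ is convex for $B\ge0.92$. Its tangent at $B=1$ is $(e^2-7)(2B-1)$, which is positive on that range. Hence $T\ge2B^2$.\\

\noindent\emph{The margin.} Using \eqref{eq:foc} once more,
\[
L\ge p_0J\ge J-\frac{J^2}{2I}=B+\frac{\sinh^2B-B^2}{2B+\sinh2B}.
\]
It remains to show that the last fraction is at least $B/17$. We have
\[
17(\sinh^2B-B^2)-2B^2-B\sinh2B
=-4B^2+\tfrac{13}3B^4+\tfrac{22}{45}B^6+\sum_{k\ge4}\frac{2^{2k-1}(17-2k)}{(2k)!}B^{2k}.
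\]
The final sum is positive for $B\le2$: its first term is $B^8/35$, and its negative terms, those with $k\ge9$, total less than $10^{-6}B^8$ in absolute value. For $B\ge0.92$, we have $\frac{13}3B^2+\frac{22}{45}B^4>4.01$. The whole expression is thus positive, and $L/B\ge18/17$.\qed

\subsection{Proof of Proposition \ref{prop:convex}}

The proof writes $f$ as an explicit convex function plus an expectation under zero drift, and then bounds the second derivative of the integrand pointwise. Throughout, primes denote derivatives in $u$, and $h(v):=\sinh v/v$ with $h(0)=1$.\\

\noindent\emph{Step 1: Decomposition.} Let $\omega:=e^{-u^2\tau/2}$. Under $\Prob_0$, the sign of $X_\tau$ is symmetric given $(\tau,Y)$. Changing measure, we obtain $\E_0[\omega\cosh uY]=1$ and, by differentiation, $u\E_0[\omega\tau\cosh uY]=\E_0[\omega Y\sinh uY]$. Therefore
\[
r(u)=\E_0\big[\omega\,\big(Y\sinh uY+u(S-\tau)e^{-uY}\big)\big].
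\]
Add and subtract
\[
\tanh u+\frac{uSe^{-u}}{\cosh u}=\E_0\Big[\omega\cosh uY\,\Big(\tanh u+\frac{uSe^{-u}}{\cosh u}\Big)\Big]
\]
in $1+\eps-r(u)$, and multiply by $e^u\cosh u/u$. The result is
\begin{equation}\label{eq:decomp}
f(u)=A(u)+\E_0[\tau\omega\cosh uY]+\E_0\big[(1-Y^2)(P-Q)\big],\qquad
A(u):=\frac{\eps e^{2u}+2+\eps}{2u}-S .
\end{equation}
The functions $P$ and $Q$ are defined as follows. At $(\tau,Y)=(t,y)$ with $y<1$, put $s=S-t$, $\alpha=1+y$, and $\delta=1-y$. Then $P=e^{u-u^2t/2}\,n$ and $Q=e^{u-u^2t/2}\,q$, where
\[
n:=\frac{\sinh u\cosh uy-y\cosh u\sinh uy}{u(1-y^2)}=\frac{h(u\alpha)+h(u\delta)}2,
\qquad q:=\frac{s\sinh u\delta}{1-y^2}.
\]
(The computation uses $e^{u\delta}\cosh u-\cosh uy=e^u\sinh u\delta$.) At $y=1$, the last integrand in \eqref{eq:decomp} is zero. Since $\tau$ and $Y$ are bounded, we may differentiate under the expectations. The hypothesis on $\tau$ gives
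\begin{equation}\label{eq:region}
s\le2.7\,y^2,\qquad t\ge2(1-y^2)\ge\delta^2 .
\end{equation}

\noindent\emph{Step 2: $0\le Q\le P$.} After multiplication by $(1-y^2)/(\cosh u\cosh uy)$, the inequality $q\le n$ becomes
\[
u^2s\,(\tanh u-\tanh uy)\le\xi(u)-\xi(uy).
\]
We have $\xi'(v)=(v+\sinh v\cosh v)\sech^2v$. The ratio $(v+\sinh v\cosh v)/v^2$ is minimized where $v\tanh v=1$. That point lies in $(1,1.2)$, and the ratio there equals $v/(v^2-1)>2.7$. Hence, for $v\in[uy,u]$,
\[
\xi'(v)\ge2.7\,u^2y^2\sech^2v\ge u^2s\,\sech^2v .
\]
Integrating over this interval proves the claim.

By \eqref{eq:decomp}, it follows that $f\ge A$. For $u\ge3$ we have $A(u)\ge e^6/102-2.7>0$. This proves the second assertion of the proposition. From now on, let $0<u\le3$.\\

\noindent\emph{Step 3: A pointwise bound.} Let $\kappa:=e^{-1/2}$ and
\[
\Lambda(u):=\frac{2-\kappa+\kappa h(2u)}{e}.
\]
This function is increasing, with $\Lambda\ge2/e$ and $\Lambda(1)>0.9$. As $h$ is convex and $\alpha+\delta=2$, we have $n\le(1+h(2u))/2$. Thus
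\begin{equation}\label{eq:budget}
\frac2e\,(\kappa n+1-\kappa)\le\Lambda(u).
\end{equation}
We claim that
\begin{equation}\label{eq:pointwise}
u^2e^{-u}(Q-P)''\le\Lambda(u).
\end{equation}
Put $x:=1-ut$ and $z:=u^2t=u(1-x)$. Since $q''=\delta^2q$,
\begin{equation}\label{eq:second}
e^{z/2-u}P''=(x^2-t)n+2xn'+n'',\qquad
e^{z/2-u}Q''=(x^2+\delta^2-t)q+2xq' .
\end{equation}
There are three cases.\\

\noindent\emph{Case 1: $x\ge0$.} Use $q\le n$, $\delta^2\le t$, and $t=(1-x)/u$ in \eqref{eq:second} to get
\begin{equation}\label{eq:case1}
e^{z/2-u}(Q-P)''\le(1-x)\Big(\frac nu-n''\Big)+x\,(2q'-2n'-n'').
\end{equation}
We bound the two terms separately. Write $n=1+\sum_{k\ge1}c_ku^{2k}$. All coefficients are positive, with
\[
c_1=\frac{1+y^2}6\ge\frac y3,\qquad c_2=\frac{\alpha^4+\delta^4}{240}\ge\frac{c_1}{20}.
\]
In the series
\[
n-1-un''=\sum_{k\ge1}c_ku^{2k-1}\big(u-2k(2k-1)\big),
\]
only the first term can be positive, and only if $u>2$. In that case the first term is at most $c_1u$, while the second is at most $-1.8\,c_1u$. Hence $n-un''\le1$.

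Next, $ut\le1$ and \eqref{eq:region} give $u\delta\le1/(2\alpha)\le1/2$. Together with $u\le3$, this yields
\[
\cosh u\delta\le1+\tfrac23(u\delta)^2\le1+\frac\delta\alpha .
\]
Since $2y/\alpha=1-\delta/\alpha$, we find
\[
q'=\frac{s\cosh u\delta}{\alpha}\le1.35\,y\Big(1-\frac\delta\alpha\Big)\Big(1+\frac\delta\alpha\Big)\le1.35\,y .
\]
Also $n'\ge2uy/3$ and $n''\ge2y/3$. Therefore
\[
u^2(2q'-2n'-n'')\le y\,u^2\Big(\frac{61}{30}-\frac{4u}3\Big)\le0.71,
\]
because the cubic is largest at $u=61/60$. As $x=1-z/u$, inequality \eqref{eq:case1} now gives
\[
u^2e^{-u}(Q-P)''\le e^{-z/2}\big(z+0.71(1-z/u)\big).
\]
If $u\le1$, the right side is at most $(0.71+0.29z)e^{-z/2}\le0.71<2/e$. If $1\le u\le3$, it is at most $(0.71+0.77z)e^{-z/2}\le1.54\,e^{-1+0.71/1.54}<0.9$. In both cases \eqref{eq:pointwise} holds.\\

\noindent\emph{Case 2: $x<0$ and $Q''\le0$.} It suffices to bound $-P''$. The function $P$ is the average of two functions $F=e^{u-u^2t/2}H$, where $H=h(u\alpha)$ or $H=h(u\delta)$. For each of them, $u^2(\ln H)''=1-H^{-2}$ and $F''\ge F(\ln F)''$. So
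\[
-u^2e^{-u}F''\le H\big(z-(1-H^{-2})\big)e^{-z/2}\le\frac{2\kappa}{e}\,He^{1/(2H^2)},
\]
where the last step maximizes over $z$. The power series of $He^{1/(2H^2)}-H$ in $1/H$ has positive coefficients, and $H\ge1$. Hence $He^{1/(2H^2)}\le H+e^{1/2}-1$. Averaging the two bounds gives
\[
-u^2e^{-u}P''\le\frac2e\,(\kappa n+1-\kappa),
\]
and \eqref{eq:pointwise} follows from \eqref{eq:budget}.\\

\noindent\emph{Case 3: $x<0$ and $Q''>0$.} Put $w:=-ux>0$, so that $z=u+w$. Put $\zeta:=u\delta\coth u\delta\ge\max\{1,u\delta\}$. By \eqref{eq:second},
\[
\frac{u^2Q''}{Q}=w^2-2w\zeta+u^2\delta^2-z .
\]
Since $u^2\delta^2\le z$, positivity of $Q''$ forces $w>2\zeta$. Consequently,
\[
\frac{u^2Q''}{Q}\le(w-\zeta)^2-z\le(w-1)^2-z .
\]
The function $n$ is a sum of log-convex functions, so $nn''\ge(n')^2$. With $m:=un'/n$, this gives $u^2P''/P\ge(w-m)^2-z$. By Step 2, $Q''\le P\cdot Q''/Q$. Therefore
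\[
u^2e^{-u}(Q-P)''\le n\,e^{-(u+w)/2}\,(m-1)(2w-m-1).
\]
If $m\le1$, the right side is nonpositive. Otherwise let $j:=m-1>0$. Maximizing over $w$ bounds the right side by $4nj\,e^{-3/2-j/4-u/2}$.

Now $m$ is a weighted average of $v\coth v-1$ at $v=u\alpha$ and $v=u\delta$. Hence $j\le2u\coth2u-2$. The function $v\coth v-v=2v/(e^{2v}-1)$ is decreasing and is less than $1$. So $j>0$ implies $2u>1$, and then $2u\coth2u-2u<2/(e^2-1)<0.4$. Thus $u/2\ge j/4+0.4$. Using $je^{-j/2}\le2/e$ and $e^{1.4}>4$, we obtain
\[
u^2e^{-u}(Q-P)''\le8n\,e^{-2.9}\le2n\,e^{-3/2}=\frac2e\,\kappa n\le\Lambda(u).
\]
This completes the proof of \eqref{eq:pointwise}.\\

\noindent\emph{Step 4: Integration.} Since $\cosh uY$ is log-convex in $u$,
\[
(\omega\cosh uY)''\ge-\tau\omega\cosh uY\ge-\frac{2\cosh u}{eu^2}.
\]
Let $\lambda:=\E_0[1-Y^2]$. Optional stopping gives $\E_0[\tau]=\E_0[Y^2]=1-\lambda$. By \eqref{eq:region}, $1-\lambda\ge2\lambda$, so $\lambda\le1/3$. From \eqref{eq:decomp} and \eqref{eq:pointwise},
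\[
u^3f''\ge2+\eps+\eps e^{2u}(2u^2-2u+1)-u\Big[(1-\lambda)\frac2e\cosh u+\lambda e^u\Lambda(u)\Big].
\]
As $e^u\Lambda(u)\ge(2/e)\cosh u$, the bracket is largest at $\lambda=1/3$. At that value, $u$ times the bracket is at most
\[
\frac{4-\kappa}{3e}\,ue^u+\frac{2}{3e}\,ue^{-u}+\frac{\kappa}{12e}\,e^{3u}
\le0.417\,ue^u+0.0903+0.0186\,e^{3u}.
\]
With $\eps\ge1/17$, we conclude that
\begin{equation}\label{eq:final}
u^3f''\ge1.968-0.417\,ue^u+e^{2u}g(u),\qquad g(u):=\frac{2u^2-2u+1}{17}-0.0186\,e^u .
\end{equation}

\noindent\emph{Step 5: The right side of \eqref{eq:final} is positive.} For $u\le1.35$ we have $e^u\le1+u+u^2$, and hence
\[
g(u)\ge0.099u^2-0.137u+0.04 .
\]
This quadratic is at least $-0.0074$ everywhere and at least $0.0234$ for $u\ge1.25$. On $(0,1.25]$, the right side of \eqref{eq:final} is therefore at least $1.968-1.82-0.091>0$. On $[1.25,1.35]$, it is at least $1.968-2.18+0.28>0$.

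On $[1.35,3]$, consider $g_1(u):=g(u)-0.0221u^2$. Its second derivative is decreasing and is positive at $1.35$, so $g_1$ is first convex and then concave. We have
\[
g_1(1.35)>0.002,\qquad g_1'(1.35)>0.06,\qquad g_1(3)>0.19 .
\]
Thus $g_1$ is positive and increasing on the convex part, and it is positive at both ends of the concave part. Hence $g(u)>0.0221u^2$ on the whole interval. By the inequality of arithmetic and geometric means,
\[
1.968+e^{2u}g(u)>2\sqrt{1.968\cdot0.0221}\;ue^u>0.417\,ue^u .
\]
This proves that $f''>0$ on $(0,3]$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix a maximizer $a^*$. Under $\Prob_\theta$, the process $X_{b_0^2t}/b_0$ is a Brownian motion with drift $u=\theta b_0$. Put
\[
S=b_0^{-2},\qquad\tau=\tau^*/b_0^2,\qquad\eps=R^*/b_0-1 .
\]
The stopped value of the rescaled process has modulus $Y=b(\tau^*)/b_0$. By \eqref{eq:envelope}, $Y\le1$ and $S-\tau=S(1-\tau^*)\le SY^2$. By Proposition~\ref{prop:bounds}, $2\le S\le2.7$ and $\eps\ge1/17$. So Proposition~\ref{prop:convex} applies.

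For $\theta>0$ we have $R(\theta)=b_0\,r(\theta b_0)$. By \eqref{eq:tangency}, $f(u^*)=f'(u^*)=0$ at $u^*=a^*b_0<3$. Strict convexity on $(0,3]$ and positivity on $[3,\infty)$ give $f(u)>0$ for all $u\ne u^*$. Since $R$ is even and $R(0)=0$, part (i) follows. Moreover, $\rho(a)\le R(a)<R^*$ for $a\ne a^*$, so the maximizer is unique.

Every rule has average regret at least $R^*$ under $\pi_{a^*}$, and the candidate has maximal regret $R^*$. The candidate is therefore minimax, and $\pi_{a^*}$ is least favorable. Any minimax rule is a Bayes rule for $\pi_{a^*}$, so it equals the candidate by Proposition~\ref{prop:bayes}. With Lemma~\ref{lem:value}, this proves part (ii).

Finally, let $\pi$ be least favorable. Then $\int R\,d\pi\ge R^*$. By part (i), $\pi$ is supported on $\{-a^*,a^*\}$, and the candidate is a Bayes rule for $\pi$. Suppose that the two weights differ. With positive probability, the candidate stops before time $1$ with $X_{\tau^*}$ arbitrarily close to zero and of the less likely sign. Reversing the selection on such an event would strictly lower the average regret, a contradiction. This proves part (iii).\qed

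\subsection{Proof of Theorem \ref{thm:finite}}

\noindent\emph{Lower bounds.} For normal outcomes, take the means to be $\Delta/2$ and $-\Delta/2$. The sums within pairs are then independent noise. The process $D_n/(\sigma\sqrt N)$ is $X$ observed at the times $2n/N$, with $\theta=\Delta\sqrt N/(2\sigma)$. Every design is thus a rule in the sense of Section~\ref{sec:model}, and its regret is $\sigma\sqrt N$ times \eqref{eq:regret}. Averaging over $\theta=\pm a^*$ gives the bound.

For Bernoulli outcomes, take the success probabilities to be $(1+\Delta)/2$ and $(1-\Delta)/2$, with $\Delta=\pm a^*/\sqrt N$. Code a success under $A$ or a failure under $B$ as $+1$, and the other outcomes as $-1$. These signs are independent with mean $\Delta$. They can be generated from $X$, with $\theta=\pm a^*$, as the directions of its successive displacements by $\pm\eta$, where $\tanh(a^*\eta)=|\Delta|$.

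Let $T_k$ be the time of the $k$th displacement. The increments of $T_k$ are independent and identically distributed, with mean $(1+o(1))/N$ and variance $O(N^{-2})$. By Doob's inequality, $\E\max_{k\le N}|T_k-k/N|\to0$. A design that stops after $n$ pairs and selects $d$ has regret
\[
\tfrac12\sqrt N\,\big(|\theta|-\theta\,\E[(1-2n/N)d]\big).
\]
Compare it with the rule that stops at $T_{2n}\wedge1$ and selects $d$ whenever $T_{2n}\le1$. The expression in parentheses differs from that rule's regret by $o(1)$, uniformly over designs. Its average over $\theta=\pm a^*$ is therefore at least $R^*-o(1)$.\\

\noindent\emph{Upper bounds.} Take any sequence of instances indexed by $N$. We may assume $\Delta>0$; the case $\Delta<0$ is symmetric, since we count a zero final difference as an error. In each model we define a random walk $X^N$ with drift $\theta_N$ and its stopping time $\tau_N$. The error event is $\mathcal E:=\{X^N_{\tau_N}\le0\}$.

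For normal outcomes, $X^N$ is the sampled process above. The regret divided by $\sigma\sqrt N$ is
\begin{equation}\label{eq:discrete}
\theta_N\,\E\big[\tau_N+2(1-\tau_N)_+\ind_{\mathcal E}\big].
\end{equation}

For bounded outcomes, let $\chi>0$ be the probability that a pair is discordant, and put $\mu=\Delta/\chi\le1$. If $\bar p$ is the average of the two means, then
\[
\chi=2\bar p(1-\bar p)+\frac{\Delta^2}2\le\frac{1+\mu^2}2 .
\]
Continue the sequence of pairs indefinitely. Let $X^N=2D/\sqrt N$, indexed by the time $4K/N$. It has steps $\pm2/\sqrt N$ and drift $\theta_N=\mu\sqrt N/2$. Let $K_*=N\tau_N/4$ and $n_*$ be the numbers of discordant pairs and of all pairs when \eqref{eq:binary} first holds. The regret is at most
\[
\Delta\,\E[n_*]+\Delta\,\E\big[(N-2n_*)_+\ind_{\mathcal E}\big]+1 .
\]
Given the walk $X^N$, the variable $n_*$ is a sum of $K_*$ independent geometric variables. It has mean $K_*/\chi$ and standard deviation at most $\sqrt{K_*}/\chi$. Hence $\Delta\E[n_*]=\mu\E[K_*]$, and
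\[
\Delta\,\E\big[(N-2n_*)_+\,\big|\,X^N\big]\le\mu\Big(\big(\tfrac N2-2K_*\big)_++\tfrac{N\mu^2}2+2\sqrt{K_*}\Big).
\]
As $K_*\le N/4+1$, the regret divided by $\sqrt N/2$ is at most \eqref{eq:discrete} plus $o(1)$ whenever $\theta_N$ is bounded. In any case, it is at most $\theta_N\E[\tau_N]+4\theta_N\Prob(\mathcal E)+o(1)$.

Passing to a subsequence, assume that $\theta_N\to\theta\in[0,\infty]$. Suppose first that $\theta<\infty$. In both models, $X^N$ converges weakly to a Brownian motion with drift $\theta$. The limit crosses the continuous nonincreasing boundary immediately after hitting it, and it does so before time $1$ at a nonzero position. Hence $(\tau_N,\ind_{\mathcal E})$ converges in law. Since $\tau_N$ is uniformly bounded, \eqref{eq:discrete} converges to $R(\theta)\le R^*$.

Suppose next that $\theta=\infty$. Wald's identity gives $\theta_N\E[\tau_N]=\E[X^N_{\tau_N}]$. For bounded outcomes, this is at most $b_0+2/\sqrt N$. For normal outcomes, it is at most $b_0+2\theta_N/N+o(1)$, because the largest centered increment has expectation $o(1)$. The term $2\theta_N/N$ contributes exactly $\Delta$ to the regret.

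Let $t_1$ be the first grid time not less than $1/2$. An error requires either that $X^N$ falls to $-b(1/2)$ or below, or that $X^N_{t_1}<b_0$. In both models, $\exp(-2\theta_NX^N)$ is a supermartingale, and $X^N_{t_1}-\theta_Nt_1$ is sub-Gaussian with variance proxy $t_1$. For large $N$, therefore,
\[
\Prob(\mathcal E)\le e^{-2\theta_Nb(1/2)}+e^{-(\theta_N/2-b_0)^2/2},
\]
and $\theta_N\Prob(\mathcal E)\to0$. The normalized regret, net of $\Delta$ in the normal case, thus has upper limit at most $b_0<R^*$. As the sequence of instances was arbitrary, both upper bounds hold uniformly.\qed

\end{document}
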